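\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exam}[subsubsection]{Example}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\KK{\mathbb{K}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\frg{\mathfrak{g}}
\newcommand\fru{\mathfrak{u}}
\newcommand\frv{\mathfrak{v}}
\newcommand\ph{\varphi}
\newcommand\wt{\widetilde}
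\newcommand\ov{\overline}
\newcommand\sss{\subsubsection}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand\pf{\mathrm{pf}}

\title{Hitchin systems and linear spaces on intersections of two quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the variety of linear spaces of a given dimension on a smooth complex intersection of two quadrics, and assume $\dim F>0$. We prove that the algebra of symmetric tensors on $F$ is a polynomial ring in $\dim F$ explicit generators, and that $T^*F$ is the complement of a subset of codimension at least two in a projective Lagrangian fibration over the spectrum of this ring. We compute the cohomology of the symmetric powers of $T_F$ in low cohomological degrees, and quantize the integrable system by differential operators on half-forms.
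\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable bundles and symmetric tensors}\label{ss:model}
For a smooth complex projective variety $Y$, the \emph{algebra of symmetric tensors}
\[
S(Y)=\bigoplus_{d\ge0}H^0(Y,\Sym^dT_Y)
\]
is the ring of regular functions on $T^*Y$. Suppose that $Y$ is the moduli space of stable bundles with fixed determinant, of coprime rank and degree, on a curve of genus at least two. The work of Hitchin \cite{Hi1}, Nitsure \cite{Ni} and Beilinson--Drinfeld \cite{BD} then gives the following picture.
\begin{enumerate}
\item $S(Y)$ is a polynomial ring in $\dim Y$ variables.
\item The map $T^*Y\to\Spec S(Y)$ has Lagrangian fibers, and its general fiber is open in an abelian variety.
\item This map extends to a proper map on a smooth symplectic variety, in which the complement of $T^*Y$ has codimension at least two.
\item Every symmetric tensor is the symbol of a global differential operator on half-forms, and these operators commute.
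\end{enumerate}

Few other Fano manifolds are known to behave in this way, and $S(Y)$ is hard to compute in general \cite{BL}. Beauville, Etesse, H\"oring, Liu and Voisin \cite{BEHLV} discovered that (1) and (2) hold for a smooth intersection of two quadrics $X\subset\PP^{N-1}$.

The variety $X$ belongs to a family with two parameters. For $k\ge1$, let $F$ be the variety of $(k-1)$-planes on $X$. Put
\[
m=N-2k,\qquad n=k(m-1),
\]
and assume $m\ge2$. Then $F$ is smooth of dimension $n$. It is a Jacobian for $m=2$ \cite{Re}, is Fano for $m\ge3$, and has Picard number one for $m\ge4$ \cite{DM}. For $m=4$ it is the moduli space of rank two bundles with fixed odd determinant on a hyperelliptic curve \cite{DR}. The problem we consider is to determine $S(F)$, and to decide whether (1)--(4) hold throughout this family. As far as we know, the existing results concern only its edges $k=1$ and $m\le4$. We solve the problem for all $k$ and $m$ and every smooth $X$.

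\subsection{Summary of main results}
Write the equations of $X$ as $(v,v)=(v,Av)=0$, where $(\,,)$ is the standard form on $\CC^N$ and $A$ is diagonal. A point of $F$ is a $k$-dimensional subspace $L\subset\CC^N$. A cotangent vector at $L$ is represented by a skew matrix $\xi$ with $\xi L=0$ and $\xi L^\perp\subset L$. With $\ell=\min(k,\lfloor m/2\rfloor)$, we have
\[
\det(t-A+s\xi)=\det(t-A)+p_1(t)s^2+\dots+p_\ell(t)s^{2\ell},\qquad \deg p_j\le N-4j.
\]
When $m=2\ell$, the last polynomial is the square of a Pfaffian $\pf(t)$ of degree at most $k-\ell$. We prove the following.
\begin{enumerate}
\item The algebra $S(F)$ is freely generated by the coefficients of $p_1,\dots,p_\ell$, with $p_\ell$ replaced by $\pf$ when $m=2\ell$ (Theorem \ref{th:S}). There are $n$ generators. In particular $T_F$ is pseudoeffective and not big.

\item There is a smooth symplectic variety $\cM$ containing $T^*F$, with complement of codimension at least $k+1$, on which the generators define a flat projective Lagrangian fibration $h:\cM\to\AA^n$. Its general fiber is isogenous to a Prym variety (Theorem \ref{th:M}).

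\item For $i<k$, the group $H^i(F,\Sym^dT_F)$ is the part of degree $d+i$ of the module of differential forms $\Omega^i_{S(F)}$ (Theorem \ref{th:coh}).

\item The global differential operators on $\omega_F^{1/2}$ form a commutative polynomial ring with associated graded $S(F)$. After a further twist by any nonzero complex power of the Pl\"ucker bundle, the only global operators are the constants (Theorem \ref{th:quant}).
\end{enumerate}

For example, the eightfold of lines on $X\subset\PP^8$ has six generators of degree $2$ and two of degree $4$. The fifteenfold of planes on $X\subset\PP^{11}$ has nine generators of degree $2$, one of degree $3$ and five of degree $4$. Generators of degree greater than two do not occur when $k=1$ or $m\le4$.

The proof uses both projections of the curve $\det(t-A+s\xi)=0$. Over the $s$-line, $A-s\xi$ is a self-adjoint endomorphism of a hermitian bundle. Allowing this bundle to degenerate produces $\cM$. Over the $t$-line, which is the pencil of quadrics, $\xi$ is a Higgs field on an orthogonal bundle. This description gives the Pfaffian and the connectedness of the fibers.

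\subsection{Relation to earlier results}
For $k=1$, the polynomiality of $S(F)$ and the description of the general fiber are the main results of \cite{BEHLV}. The surface case is due to Kim and Lee \cite{KL}. Benedetti, H\"oring and Liu \cite{BHL} identified the fibration for $k=1$ with a Hitchin map. Hitchin \cite{Hi2} quantized it, and pointed to the possibility of a moduli space in which its nilpotent cone becomes compact. The variety $\cM$ is such a space. For $m=3$, Casagrande \cite{Ca} identified $F$ with a moduli space of rank two parabolic bundles; the complete integrability of $T^*F$ in this case is shown by Pal \cite[Theorem 5.10]{Pal}.

The orthogonal bundle on the pencil is due to Ramanan \cite{Ra} and Bhosle \cite{Bh}, and its Higgs fields are studied for $k=1$ in \cite{BHL,Hi2}. The Lax matrix $A-s\xi$ is that of Manakov \cite{Man}. The interpretation of $F$ as a Hessenberg variety is used by Chen, Vilonen and Xue \cite{CVX}.

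In \S\ref{s:M} we use three techniques from the work of Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite[\S2]{BBMY}. These are the rigidification of Higgs bundles on $\PP^1$ by a fixed regular semisimple leading term, the stratification by bundle type with strata lying over Hessenberg varieties, and the contraction of the Hitchin base to a point whose fiber is an affine Springer fiber. Their theorems concern split loop groups and Iwahori level. The space $\cM$ corresponds to a ramified unitary group, slope $1/2$ and a parahoric level, so we prove its properties directly.

The cohomology computation rests on Matsushita's theorem \cite{Mat,Sch}. For the stack of bundles on a curve, the analogous computation is due to Frenkel and Teleman \cite{FT}.

\section{The Higgs moduli space}\label{s:M}

Let $V=\CC^N$, with standard basis $e_1,\dots,e_N$ and standard form $(\,,)$. In suitable coordinates every smooth intersection of two quadrics is given by $(v,v)=(v,Av)=0$, where $A=\diag(a_1,\dots,a_N)$ has distinct entries \cite{Re}. Put $f(t)=\det(t-A)$. We keep the notation $F,k,m,n,\ell$ of the introduction. Note that $4\ell\le N$.

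Let $\frg^0$ be the space of skew matrices and $\frg^1$ that of symmetric matrices. The upper index of $\frg^i$ is read modulo $2$.

\subsection{Hessenberg varieties}
A \emph{type} is a sequence $w=(w_j)_{j\in\ZZ}$ of nonnegative integers with
\[
w_j=w_{-j},\qquad \sum_{j\text{ odd}}w_j=2k,\qquad \sum_{j\text{ even}}w_j=m.
\]
A \emph{flag of type $w$} is an increasing filtration $V_{\le j}$ of $V$, with graded pieces of dimension $w_j$, such that $(V_{\le j})^\perp=V_{\le -j-1}$. Such a flag is split by a grading $V=\bigoplus V_j$ with $(V_i,V_j)=0$ for $i+j\ne0$. Let $\frg^i_j\subset\frg^i$ consist of the matrices of degree $j$ for this grading. The subspaces $\frg^i_{\le j}$ depend only on the flag. Since $\frg^0\cong\wedge^2V$ and $\frg^1\cong\Sym^2V$ as graded spaces,
\begin{equation}\label{eq:symwedge}
\dim\frg^1_j-\dim\frg^0_j=\begin{cases}w_{j/2}&j\text{ even},\\0&j\text{ odd}.\end{cases}
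\end{equation}

Let $\cH_w$ be the variety of flags of type $w$ for which $A\in\frg^1_{\le1}$. Let $w^\circ$ be the type with $w_{\pm1}=k$ and $w_0=m$. A flag of type $w^\circ$ has the form $L\subset L^\perp\subset V$, and the condition on $A$ reads $AL\subset L^\perp$. Hence $\cH_{w^\circ}=F$.

\begin{lemma}\label{l:Hess}
Suppose that $\cH_w$ is nonempty.
\begin{enumerate}
\item $\cH_w$ is smooth of dimension $\sum_{j\ge1}w_j(w_{j-1}-1)$, with cotangent spaces $\frg^0_{\le-1}/[\frg^1_{\le-2},A]$.
\item There are only finitely many such $w$. If $w\ne w^\circ$, then $\dim\cH_w\le n-k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use the transversality argument of Goresky, Kottwitz and MacPherson \cite{GKM}. The variety of all flags of type $w$ is homogeneous under $O(V)$ and has cotangent spaces $\frg^0_{\le-1}$. In it, $\cH_w$ is the zero locus of the section $A$ of the bundle $\frg^1/\frg^1_{\le1}$. Under the trace form, the transpose of the derivative of this section is, up to sign,
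\[
\frg^1_{\le-2}\longrightarrow\frg^0_{\le-1},\qquad C\longmapsto[C,A].
\]
This map is injective, because a nilpotent matrix commuting with $A$ is zero. Therefore $\cH_w$ is smooth with the stated cotangent spaces. By \eqref{eq:symwedge} its dimension is $\dim\frg^0_{-1}-\sum_{j\ge1}w_j$, and $\dim\frg^0_{-1}=\sum_{j\ge1}w_jw_{j-1}$.

(2) Suppose $w_j=0$ for some $j\ge1$. Then $V_{\le-j}=V_{\le-j-1}$ is isotropic and $A$-stable. An $A$-stable subspace is spanned by some of the $e_i$, so $V_{\le-j}=0$ and $w_i=0$ for all $i\ge j$. This proves finiteness. It also shows that $e=\sum_{j\ge1}w_{2j}$ is positive when $w\ne w^\circ$. Among the indices $j\ge0$, the odd ones have total multiplicity $k$ and the even ones have total multiplicity $m-e$. Thus
\[
\dim\cH_w\le k(m-e)-(k+e)=n-e(k+1).\qedhere
\]
\end{proof}

\subsection{The orthogonal bundle on the pencil}\label{ss:W}
Let $\PP^1_t$ be the projective line with coordinate $t$, and identify $\cO(d)$ with $\cO(d\cdot\infty)$. The formula $q(v,v')=(v,(t-A)v')$ defines a symmetric form on $V\otimes\cO$ with values in $\cO(1)$. It degenerates only at the points $a_i$, where its kernel is $\CC e_i$.

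Let $L\in F$. Since no $e_i$ lies in $L$, pairing with $L$ is surjective in every fiber. We define $W$ by the exact sequence
\begin{equation}\label{eq:W}
0\to W\to(V/L)\otimes\cO\xrightarrow{\ q\ }L^*\otimes\cO(1)\to0.
\end{equation}
This bundle has rank $m$, and canonically $\det W=\det V\otimes\cO(-k)$. The form $q$ descends to $W$. Each $e_i$ defines a nonzero vector in the kernel of $q$ on the fiber $W_{a_i}$.

Let $\xi\in\frg^0_{\le-1}$ represent a cotangent vector at $L$. The skew form $(v,\xi v')$ descends to $V/L$ and vanishes on $W_\infty=L^\perp/L$. It therefore induces a form
\[
\xi:\wedge^2W\to\cO(-1).
\]
This form depends only on the cotangent vector. Indeed, any $C\in\frg^1_{\le-2}$ has image in $L$, so for $v,v'\in W_t$ we have
\[
(v,[C,A]v')=(Cv,Av')-(Av,Cv')=t(Cv,v')-t(v,Cv')=0.
\]
As a form on $V$, $\xi$ vanishes on a subspace of codimension $k$, so it has rank at most $2k$. Its rank on $W$ is therefore at most $2\ell$.

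\subsection{Hitchin base}\label{ss:base}
For $t\in\CC$, choose a basis of $V$ consisting of a basis of $L$, a lift of a basis of $W_t$, and $k$ vectors $q$-dual to the basis of $L$. In this basis the matrix of the bilinear form $q+s\xi$ is block anti-triangular, with identity matrices in two corners. Hence
\begin{equation}\label{eq:P}
P(t,s):=\det(t-A+s\xi)=(-1)^k\det\big((q+s\xi)|_W\big).
\end{equation}
Transposition shows that $P$ is even in $s$. By \S\ref{ss:W}, it depends only on the cotangent vector and has the form
\[
P=f+\sum_{j=1}^{\ell}p_js^{2j},\qquad p_j\in H^0(\PP^1_t,\cO(N-4j)).
\]
If $m=2\ell$, we say that we are in the \emph{Pfaffian case}. Then $p_\ell=\pf^2$, where
\[
\pf=(\sqrt{-1})^{k}\Pf(\xi|_W)\in H^0(\PP^1_t,\cO(k-\ell)).
\]

Let $\cA=\bigoplus_{j=1}^\ell H^0(\cO(N-4j))$, with the last summand replaced by $H^0(\cO(k-\ell))$ in the Pfaffian case. We have defined a morphism
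\[
\Phi:T^*F\to\cA.
\]
Along the fibers of $T^*F$, $p_j$ is homogeneous of degree $2j$ and $\pf$ of degree $\ell$. We grade $\CC[\cA]$ accordingly. We have
\begin{equation}\label{eq:dimA}
\dim\cA=\begin{cases}\ell(N-2\ell-1)&\text{if }m>2\ell,\\ \ell(N-2\ell-1)-(k-\ell)&\text{if }m=2\ell.\end{cases}
\end{equation}
In the first case, either $\ell=k$ or $m=2\ell+1$. Substitution gives $\dim\cA=n$ in all cases.

\begin{exam}
For $k=1$ write $\xi_{ij}=x_iy_j-x_jy_i$, where $x$ spans $L$. The residue of $p_1/f$ at $a_i$ is $\sum_{j\ne i}(x_iy_j-x_jy_i)^2/(a_i-a_j)$. These are the tensors found in \cite{BEHLV}.
\end{exam}

\subsection{Construction of $\cM$}\label{ss:cons}
We now work on a second line $\PP^1_s$, with the involution $\sigma:s\mapsto-s$. Let $\wt\cM$ be the stack of triples $(\cE_\bullet,\ph,\iota)$ of the following kind.
\begin{itemize}
\item $\cE_\bullet=(\cdots\subset\cE_j\subset\cE_{j+1}\subset\cdots)$ is a chain of vector bundles of rank $N$ on $\PP^1_s$, with $\cE_{j+2}=\cE_j(\infty)$ and with $\cE_1/\cE_0$ of length $2k$. In families this quotient is required to be flat.
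\item $\ph$ is an endomorphism of $\cE_0|_{\AA^1}$ that maps $\cE_j$ to $\cE_{j+1}$ for all $j$.
\item $\iota$ is an isomorphism of the fiber at $s=0$ with $V$, under which $\ph(0)=A$.
\end{itemize}
Such chains are parabolic bundles, and $\wt\cM$ is an algebraic stack locally of finite type, with affine diagonal. Let $\cP_i$ be the sheaf of meromorphic endomorphisms that map $\cE_j$ to $\cE_{j+i}$ for all $j$. Let $\cP_i'\subset\cP_i$ consist of those vanishing at $s=0$.

\begin{lemma}\label{l:aut}
A global section of $\cP'_0$ that commutes with $\ph$ is zero. Consequently the objects of $\wt\cM$ have no nontrivial automorphisms, and $\wt\cM$ is an algebraic space.
\end{lemma}
\begin{proof}
The characteristic polynomial of such a section is constant on $\PP^1_s$. The section vanishes at $0$, so it is nilpotent. It is also generically semisimple, since $\ph$ has distinct eigenvalues near $0$. Hence it is zero. For an automorphism $g$, apply this to $g-1$.
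\end{proof}

Write $\cE^\dagger=\sigma^*\cE^*$, and use $(\,,)$ to identify $V^*$ with $V$. Then $\cE_j\mapsto\cE_{1-j}^\dagger$ and $\ph\mapsto\ph^\dagger$ define an involution of $\wt\cM$. We define $\cM$ to be its fixed point space.

By Lemma \ref{l:aut}, an isomorphism between an object and its dual is unique, so it equals its own adjoint. A point of $\cM$ therefore carries a hermitian form relative to $\sigma$. This form identifies $\cE_j$ with $\cE^\dagger_{1-j}$, restricts to $(\,,)$ at $s=0$, and makes $\ph$ self-adjoint. All isomorphisms between points of $\cM$ are isometries.

The trace maps $\cP_i$ to $\cO(\lfloor i/2\rfloor\infty)$. By Newton's identities, the coefficient of $t^{N-i}$ in $\det(t-\ph)$ has degree at most $i/2$ in $s$. It is even in $s$ because $\ph$ is self-adjoint. Thus $\det(t-\ph)$ defines a morphism
\[
p:\cM\to\cA',\qquad \cA'=\Big\{f+\sum_{j\ge1}p_j(t)s^{2j}\ :\ \deg p_j\le N-4j\Big\}.
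\]

\subsection{Symmetries}\label{ss:sym}
The group $\Gm$ acts on $\cM$ by rescaling $s$. The map $p$ is equivariant when $p_j$ is given weight $2j$, and this action contracts $\cA'$ to the point $f$.

The reflection $\gamma=\diag(-1,1,\dots,1)$ acts on $T^*F$. It also acts on $\cM$, by changing $\iota$. It fixes the $p_j$. It changes the sign of $\pf$, since it acts by $-1$ on $\det V$.

Let $\Theta$ be the line bundle $\det R\Gamma(\PP^1_s,\cE_0)^{-1}$ on $\cM$. It is equivariant for both actions.

\subsection{Main results on $\cM$ and $S(F)$}

\begin{theorem}\label{th:M}
Let $k\ge1$ and $m\ge2$.
\begin{enumerate}
\item\label{p:sm} $\cM$ is smooth of pure dimension $2n$.
\item\label{p:proj} The morphism $p$ is projective and $\Theta$ is ample.
\item\label{p:open} There is an open embedding $T^*F\subset\cM$, equivariant for $\Gm$ and $\gamma$, whose complement has codimension at least $k+1$. On $T^*F$ the map $p$ is given by \eqref{eq:P}, and $\Theta$ is the pullback of the Pl\"ucker bundle $\cO_F(1)$.
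\item\label{p:lag} The symplectic form of $T^*F$ extends to a symplectic form on $\cM$. The map $\Phi$ extends to a flat, projective and surjective morphism $h:\cM\to\cA$ with Lagrangian fibers.
\item\label{p:conn} The general fiber of $h$ is connected. It is an abelian variety, isogenous to the Prym variety of the involution $s\mapsto-s$ on the smooth projective model of the curve $P(t,s)=0$.
\end{enumerate}
\end{theorem}

Parts \eqref{p:sm}--\eqref{p:lag} are proved in the rest of this section, and part \eqref{p:conn} in \S\ref{s:fiber}. They determine the algebra of symmetric tensors.

\begin{theorem}\label{th:S}
The map $\Phi^*:\CC[\cA]\to S(F)$ is an isomorphism of graded rings.
\end{theorem}
\begin{proof}
By \eqref{p:sm} and \eqref{p:open}, $S(F)=\cO(\cM)$. By \eqref{p:lag} and \eqref{p:conn}, this ring is finite and torsion-free of rank one over the normal ring $\CC[\cA]$. Hence the two rings are equal.
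\end{proof}

\subsection{Stratification of $\cM$}\label{ss:strata}
A flag of type $w$ in $V$ defines a chain extending the trivial bundle $V\otimes\cO_{\AA^1}$, namely
\begin{equation}\label{eq:chain}
\cE_j=\bigoplus_cV_c\otimes\cO\big(\lfloor(j-c)/2\rfloor\infty\big).
\end{equation}
The global sections of $\cE_j$ are spanned by the $s^iV_c$ with $2i+c\le j$. So the chain does not depend on the splitting of the flag, and $V_{\le j}$ is the image of $H^0(\cE_j)$ in the fiber at $0$. A polynomial matrix $\sum s^iB_i$ is a section of $\cP_e$ exactly when each $B_i$ has degree at most $e-2i$.

The chain is self-dual for the standard hermitian form $(v(s),v'(-s))$. The adjoint of $\sum s^iB_i$ is $\sum(-s)^iB_i^t$. Hence the skew-adjoint part of $H^0(\cP_0')$ and the self-adjoint part of $H^0(\cP'_1)$ are respectively
\[
\fru=\bigoplus_{i\ge1}s^i\frg^i_{\le-2i},\qquad \frv=\bigoplus_{i\ge1}s^i\frg^{i+1}_{\le1-2i}.
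\]

\begin{lemma}\label{l:strata}
\leavevmode
\begin{enumerate}
\item Every $\CC$-point of $\cM$ is represented by the chain \eqref{eq:chain} of a unique flag, with the standard form and $\iota=\mathrm{id}$. The flag lies in some $\cH_w$, and $\ph\in A+\frv$.
\item For a given flag in $\cH_w$, the points of $\cM$ obtained in this way correspond to the orbits of a free action of $\exp\fru$ on $A+\frv$.
\item For every flag, $\dim\frv-\dim\fru=n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Birkhoff decomposition, a parabolic bundle on $\PP^1$ with one marked point is a sum of parabolic line bundles. So $\cE_\bullet$ has the form \eqref{eq:chain} for some graded vector space $V'$. The dual chain is the one attached to $V'^*$, where $(V'_c)^*$ has degree $-c$.

The hermitian form is an isomorphism between these two chains. The degree zero part of its constant term is therefore a nondegenerate symmetric form $\beta$ on $V'$. Extend $\beta$ to a hermitian form on $V'[s]$. The given form is then $\beta((1+\nu)\,\cdot\,,\cdot)$, where $\nu\in H^0(\cP_0)$ is self-adjoint for $\beta$ and all its coefficients have negative degree. In particular $\nu$ is nilpotent. The automorphism $(1+\nu)^{1/2}$ of the chain carries the given form to $\beta$. After applying it, $\iota$ is an isometry $(V',\beta)\to V$, which we use to identify $V'$ with $V$. The conditions on $\ph$ now say that $A\in\frg^1_{\le1}$ and $\ph\in A+\frv$. The flag is unique by the description of $V_{\le j}$ above.

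(2) An isometry of the chain that is the identity at $s=0$ is unipotent, and its logarithm lies in $\fru$. The action by conjugation is free by Lemma \ref{l:aut}.

(3) Shifting the index in $\frv$ gives
\[
\dim\frv-\dim\fru=\dim\frg^0_{\le-1}-\sum_{i\ge1}\dim\frg^i_{-2i}
=\frac12\Big(\dim\frg^0-\sum_{i\in\ZZ}\dim\frg^i_{2i}\Big).
\]
By \eqref{eq:symwedge}, the last sum is $\binom m2+\binom{2k}2+2k$. Since $\dim\frg^0=\binom{m+2k}2$, the result is $km-k$.
\end{proof}

Let $\cM_w$ be the set of points of type $w$. By Lemma \ref{l:strata} it is the image of an affine space bundle over $\cH_w$, and when it is nonempty,
\begin{equation}\label{eq:dimMw}
\dim\cM_w=\dim\cH_w+n.
\end{equation}
Only finitely many types occur by Lemma \ref{l:Hess}, so $\cM$ is of finite type.

\subsection{Proof of Theorem \ref{th:M}\eqref{p:sm}}
As for any moduli problem of parabolic Higgs bundles with framing (compare \cite{BR}), the deformations of a point of $\wt\cM$ are controlled by the complex
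\[
\cP'_0\xrightarrow{\ [\,\cdot\,,\ph]\ }\cP'_1
\]
in degrees $0$ and $1$. The tangent space is $\mathbb H^1$, and the obstructions lie in $\mathbb H^2$.

The trace pairing identifies $\cP_1$ with the dual of $\cP_0$. The form $ds/s^2$ has a double pole at $0$ and no other zero or pole. Therefore
\begin{equation}\label{eq:pairing}
(B,B')\longmapsto\tr(BB')\,ds/s^2
\end{equation}
is a perfect pairing of $\cP_0'$ and $\cP'_1$ into the canonical bundle. By Serre duality $\mathbb H^2$ is dual to $\mathbb H^0$, which vanishes by Lemma \ref{l:aut}. So $\wt\cM$ is smooth. An involution of a power series ring over $\CC$ can be linearized. Hence $\cM$ is smooth as well, with tangent space the invariant part of $\mathbb H^1$.

At a point of $\cM$, the involution acts by $B\mapsto-B^\dagger$ on $\cP'_0$ and by $B'\mapsto B'^\dagger$ on $\cP'_1$. The pairing \eqref{eq:pairing} is equivariant, because $\sigma^*(ds/s^2)=-ds/s^2$. The invariant parts of $H^0(\cP_0')$, $H^0(\cP'_1)$, $H^1(\cP'_0)$ and $H^1(\cP'_1)$ are thus $\fru$, $\frv$, $\frv^*$ and $\fru^*$. The tangent space has dimension $2(\dim\frv-\dim\fru)=2n$. \qed

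\subsection{Proof of Theorem \ref{th:M}\eqref{p:proj}}

\sss{Properness}
We check the valuative criterion. Let $\Lambda$ be a discrete valuation ring over $\CC$, with uniformizer $\varpi$ and fraction field $\KK$. Consider a $\KK$-point of $\cM$ whose polynomial $P=\det(t-\ph)$ has coefficients in $\Lambda$. Let $O$ be the local ring of $\PP^1_\Lambda$ at the generic point of the special fiber.

Reflexive sheaves on a regular surface are locally free. So extending a vector bundle from $\PP^1_\KK$ to $\PP^1_\Lambda$ amounts to choosing an $O$-lattice in its generic fiber, and a morphism extends exactly when it respects the lattices (as in \cite{La}). An extension of our point to $\Lambda$ is thus determined by a lattice, the same for all $\cE_j$, which is $\ph$-stable and self-dual.

Put $O'=O[t]/(P)$. This algebra is finite \'etale over $O$, because $P(t,0)=f$ has distinct roots. Its maximal ideals correspond to the irreducible factors of $P$ modulo $\varpi$, taken monic in $t$. These factors are polynomials in $s$ and $t$, and they are distinguished by their restrictions to $s=0$. Therefore $\sigma$ fixes every maximal ideal of $O'$.

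The generic fiber is free of rank one over $O'[1/\varpi]$, with $t$ acting as $\ph$. Its $\ph$-stable lattices form a torsor under the free abelian group on the maximal ideals of $O'$. By the previous paragraph, after choosing an origin, duality acts on this torsor by $d\mapsto d_0-d$. So there is at most one self-dual lattice. There is one after adjoining $\sqrt\varpi$, which doubles $d_0$.

With this lattice, the chain, the form and $\ph$ all extend. The quotient $\cE_1/\cE_0$ is flat, since $\cE_0\to\cE_1$ is injective on the special fiber. The restriction of $\cE_0$ to $s=0$ is an $A$-stable self-dual lattice in $V\otimes\KK$. Stability makes it a sum $\bigoplus\varpi^{d_i}\Lambda e_i$, and self-duality forces all $d_i=0$. Hence $\iota$ extends too, and $p$ is proper.

\sss{Ampleness}
Let $Z$ be the normalization of the reduced fiber of $p$ over $f$. On $\AA^1\times Z$, the endomorphism $\ph$ has the constant eigenvalues $a_i$, so $\cE_0$ is a sum of eigenline bundles. These are trivialized along $s=0$ by the $e_i$. As $Z$ is normal, the trivializations extend uniquely to $\AA^1\times Z$. In the resulting frame $\ph=A$, and the hermitian form is diagonal with unit entries, hence standard.

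The bundle $\cE_0$ with this frame defines a morphism from $Z$ to the affine Grassmannian of $\mathrm{GL}_N$ at $\infty$. The morphism has finite fibers, since $\cE_0$ determines $\cE_1$ by duality. It is finite because $Z$ is proper. It pulls the ample determinant bundle back to $\Theta$, so $\Theta|_Z$ is ample.

For proper algebraic spaces, ampleness descends along finite surjections and is an open condition on the base \cite{St}. Hence $\Theta$ is relatively ample over a neighborhood of $f\in\cA'$. The $\Gm$-translates of this neighborhood cover $\cA'$, and $\Theta$ is equivariant. So $\Theta$ is relatively ample over the affine space $\cA'$. \qed

\subsection{Proof of Theorem \ref{th:M}\eqref{p:open}}
The stratum $\cM_{w^\circ}$ is defined by $H^0(\cE_{-2})=0$, so it is open. Its complement has dimension at most $2n-k-1$, by \eqref{eq:dimMw} and Lemma \ref{l:Hess}.

For the flag $L\subset L^\perp$ we have $\frv=s\frg^0_{\le-1}$ and $\fru=s\frg^1_{\le-2}$. If $C\in\frg^1_{\le-2}$ and $\xi\in\frg^0_{\le-1}$, then $C^2$, $C\xi$, $\xi C$ and $CAC$ have degree at most $-3$, so they vanish. Therefore
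\[
e^{sC}(A-s\xi)e^{-sC}=A-s(\xi-[C,A]).
\]
By Lemmas \ref{l:Hess} and \ref{l:strata}, the rule $\ph=A-s\xi$ defines a bijective morphism $T^*F\to\cM_{w^\circ}$. Both sides are smooth of pure dimension $2n$, so it is an isomorphism. It is equivariant, and $\det(t-\ph)$ is the polynomial \eqref{eq:P}. Finally, $\cE_0$ is the kernel of the evaluation map $V\otimes\cO\to V/L^\perp=L^*$ at $\infty$, which gives $\Theta\cong\det L^*$. \qed

\subsection{Proof of Theorem \ref{th:M}\eqref{p:lag}}
Since $k+1\ge2$, both $\Phi$ and the Liouville form $\lambda$ of $T^*F$ extend to $\cM$. The form $(d\lambda)^n$ has no zero divisor, so $d\lambda$ is symplectic. The extension $h$ is projective because $p$ factors through it.

Let $Z$ be a resolution of an irreducible component of a fiber of $h$. A regular $1$-form on a smooth projective variety is closed, so $d\lambda$ pulls back to zero on $Z$. Hence $\dim Z\le n$. The reverse inequality holds because $\dim\cM=2n$ and $\dim\cA=n$. Thus the fibers are Lagrangian. An equidimensional morphism of smooth varieties is flat. Being flat and proper, $h$ is surjective. \qed

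\section{The general Hitchin fiber}\label{s:fiber}

In this section we fix a general point $b\in\cA$ and prove that $\Phi^{-1}(b)$ is irreducible. We apply the spectral correspondence \cite{Hi1,BNR} to the bundle $W$, keeping track of signs at the points where its form degenerates.

\subsection{The spectral curve}
View $s$ as the fiber coordinate on the total space of $\cO(2)$ over $\PP^1_t$. Let $\ov\Sigma$ be the closure of the curve $P(t,s)=0$ in the Hirzebruch surface obtained by adding the section $s=\infty$. Put $p_0=f$. We may assume that $p_\ell$, or $\pf$ in the Pfaffian case, has simple zeros, distinct from $\infty$ and from the zeros of $fp_{\ell-1}$. Outside the Pfaffian case, denote these zeros by $b_1,\dots,b_{N-4\ell}$.

\begin{lemma}\label{l:curve}
The curve $\ov\Sigma$ is integral. It is smooth, except that in the Pfaffian case it has $k-\ell$ nodes on $s=\infty$. Let $\pi:\Sigma\to\PP^1_t$ be its normalization, and $R\subset\Sigma$ the fixed divisor of $\sigma:s\mapsto-s$. Then $\pi$ maps $R$ bijectively to the set of the $a_i$ and $b_j$, where the $b_j$ are absent in the Pfaffian case. Moreover,
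\[
g(\Sigma)-g(\Sigma/\sigma)=n.
\]
\end{lemma}
\begin{proof}
The curve contains no fiber of the ruling, because $f$ and $p_\ell$ have no common zero. If $p_1=\dots=p_{\ell-1}=0$, it is integral by Eisenstein's criterion at $a_1$. Integrality is an open condition.

Away from $s=0,\infty$, smoothness follows from Bertini's theorem by varying $p_1$. When $m=2$ we cannot vary $p_1$ freely, but then the equation is $f+\pf^2s^2=0$, and its $s$-derivative does not vanish there. Along $s=0$ the curve is smooth because $f$ has simple zeros. Near $s=\infty$ its equation is $p_\ell+p_{\ell-1}s^{-2}+\dots=0$. This is smooth outside the Pfaffian case. In the Pfaffian case it has a node at each zero of $\pf$, and $\sigma$ exchanges the two branches. This proves the statement on $R$.

Adjunction gives $p_a(\ov\Sigma)-1=2\ell N-4\ell^2-N$. The Riemann--Hurwitz formula gives
\[
g(\Sigma)-g(\Sigma/\sigma)=\tfrac12(g(\Sigma)-1)+\tfrac14\deg R.
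\]
Outside the Pfaffian case, $\deg R=2N-4\ell$ and the right side is $\ell(N-2\ell-1)$. In the Pfaffian case, the genus is smaller by $k-\ell$ and $\deg R$ is smaller by $2(k-\ell)$. In both cases we obtain \eqref{eq:dimA}.
\end{proof}

\subsection{Spectral data}
Let $U$ be a vector bundle on $\PP^1_t$ with a generically nondegenerate symmetric form $q$ valued in $\cO(1)$. Write $U^\vee\supset U$ for the sheaf of rational sections $v$ with $q(v,U)\subset\cO(1)$. The stalk of $U^\vee/U$ at a point of $\AA^1$ carries the nondegenerate form $\operatorname{Res}q(v,v')\,dt$. A \emph{unit vector} in this stalk is an element whose pairing with itself is $1$.

\begin{defn}
A \emph{spectral datum} consists of the following.
\begin{itemize}
\item A line bundle $\cL$ on $\Sigma$.
\item A form $q$ on $\pi_*\cL$ as above, such that $q(gv,v')=q(v,\sigma(g)v')$ for $g\in\CC(\Sigma)$, and $(\pi_*\cL)^\vee=\pi_*\cL(R)$.
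\item For each $r\in R$, a unit vector $\epsilon_r$ in the stalk of $\cL(R)/\cL$ at $r$.
\end{itemize}
\end{defn}

Let $\Pi$ be the quotient of $\Pic(\Sigma)$ by the pullback of $\Pic(\Sigma/\sigma)$. It has two connected components, distinguished by the parity of the degree. By Lemma \ref{l:curve} they have dimension $n$. The identity component is isogenous to the Prym variety.

\begin{lemma}\label{l:torsor}
The set of isomorphism classes of spectral data, if nonempty, is a torsor under $\Pi$. The class of a point $r\in R$ acts by changing the sign of $\epsilon_r$.
\end{lemma}
\begin{proof}
For any divisor $D$ on $\Sigma$, the dual of $\pi_*\cL(D)$ is $\pi_*\cL(R-\sigma D)$. A divisor $E$ therefore acts on spectral data by
\[
(\cL,q,(\epsilon_r))\longmapsto\big(\cL(E-\sigma E),\,q,\,((-1)^{\ord_rE}\epsilon_r)\big).
\]
This makes sense because $E-\sigma E$ is disjoint from $R$.

We show that the action is transitive on isomorphism classes. Given two data, identify their generic fibers as $\CC(\Sigma)$-lines. The two forms then differ by a $\sigma$-invariant element of $\CC(\Sigma)^\times$. By Tsen's theorem this element is a norm $g\sigma(g)$, so we can choose the identification to be an isometry. The second line bundle becomes $\cL(D)$, and the condition on its dual gives $\sigma D=-D$. Hence $D=E-\sigma E$ for some $E$. The unit vectors agree up to signs, which we correct by adding points of $R$ to $E$.

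It remains to find the stabilizer. A $\CC(\Sigma)$-linear isometry of the generic fiber is multiplication by a function of norm one. By Hilbert's Theorem 90 this function has the form $g/\sigma(g)$, and its value at $r\in R$ is $(-1)^{\ord_rg}$. It carries the translate of a datum by $E$ back to that datum exactly when $E-\operatorname{div}g$ is $\sigma$-invariant and has even multiplicities along $R$. This means that $E-\operatorname{div}g$ is pulled back from $\Sigma/\sigma$.
\end{proof}

In terms of $\cN=\cO(E)$, the action is tensor product with $\cN\otimes\sigma^*\cN^{-1}$, equipped with its canonical hermitian form and its canonical trivialization along $R$. In particular, the translates of a datum form an algebraic family over each component of $\Pic(\Sigma)$.

\subsection{Proof of Theorem \ref{th:M}\eqref{p:conn}}
Put $Y=\Phi^{-1}(b)$. Since $b$ is general, $h^{-1}(b)$ is smooth of pure dimension $n$, and $Y$ is dense in it by Theorem \ref{th:M}\eqref{p:open}. For a point of $Y$, consider the triple $(W,q,\xi)$ of \S\ref{ss:W}. As $p_\ell\ne0$, the generic rank of $\xi$ is $2\ell$. Let $K\subset W$ be its kernel, a subbundle of rank $m-2\ell$.

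\sss{The kernel}\label{sss:kernel}
Suppose first that we are not in the Pfaffian case. By \eqref{eq:P},
\[
p_\ell=(-1)^k\det(q|_K)\,\Pf(\xi|_{W/K})^2 .
\]
Since $p_\ell$ has simple zeros, the Pfaffian vanishes nowhere. So $\det(q|_K)$ has divisor $\sum b_j$. Also $W/K\cong(W/K)^*(-1)$, which gives $\deg K=\ell-k$. There are two possibilities.
\begin{itemize}
\item If $m=2\ell+1$, then $(K,q)\cong(\cO(\ell-k),p_\ell)$. The number $N-4\ell$ of points $b_j$ is odd.
\item Otherwise $\ell=k$. Then $K$ is a subbundle of degree zero of the trivial bundle $(V/L)\otimes\cO$, so it is trivial. The form $q|_K$ is a pencil with distinct eigenvalues, and is isomorphic to $\diag(t-b_j)$.
\end{itemize}
In either case $(K,q)$ is isomorphic to a quadratic bundle $K_0$ that depends only on $b$. Its isometry group $G_0$ is finite. This group contains an element $g_0$ that acts on $K_0^\vee/K_0$ by $-1$ at an odd number of the $b_j$: take $-1$ in the first case, and a coordinate reflection in the second. Let $\wt Y\to Y$ be the $G_0$-torsor of isometries $K_0\cong K$.

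In the Pfaffian case $K=0$. Here we put $\wt Y=\Phi^{-1}(b)\sqcup\Phi^{-1}(\gamma b)$. The two fibers have opposite Pfaffians and the same spectral curve.

\sss{The complement of the kernel}\label{sss:U}
Fix a point of $\wt Y$, and let $U\subset W$ be the orthogonal complement of $K$. By \eqref{eq:P}, $W^\vee/W$ has length one at each $a_i$ and is zero elsewhere. If $\tilde e_i$ is a local section of $W$ with value $e_i$ at $a_i$, then
\[
q(\tilde e_i,\tilde e_i)=(t-a_i)+O((t-a_i)^2).
\]
So $\tilde e_i/(t-a_i)$ is a unit vector in $W^\vee/W$.

Away from the $b_j$ we have an orthogonal decomposition $W=U\oplus K$, and $U^\vee/U=W^\vee/W$. Near $b_j$ the form on $W$ is nondegenerate, so $W$ projects onto both $K^\vee$ and $U^\vee$. There $W/(U\oplus K)$ is the graph of an isomorphism $K^\vee/K\to U^\vee/U$ that changes the sign of the form. Fix once and for all a vector of square $-1$ in each nonzero stalk of $K_0^\vee/K_0$. Their images are unit vectors in $U^\vee/U$.

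Thus $U^\vee/U$ has length one at each point of $\pi(R)$, is zero elsewhere, and has a unit vector in each nonzero stalk. From $(U,q,\xi)$ and these vectors we recover $W$ inside $U^\vee\oplus K_0^\vee$. We also recover $q$, $\xi$, the vectors $e_i$, and the embedding of $K_0$.

\sss{The line bundle}
The rational endomorphism $q^{-1}\xi$ of $W$ is skew for $q$ and kills $K$, so it preserves the generic fiber of $U$. We let $1/s$ act on that fiber as $-q^{-1}\xi$.

Near any $t_0\in\PP^1_t$, trivialize $\cO(1)$ and choose $c\in\CC$ with $P(t_0,c)\ne0$. The function $z=1/(c-s)$ is regular on $\ov\Sigma$ over a neighborhood of $t_0$. It acts as $\vartheta=(q+c\xi)^{-1}\xi$, which is regular on $W$ and hence on $U$. By \eqref{eq:P},
\[
\det(z-\vartheta|_U)=z^{2\ell}P(t,s)/P(t,c),
\]
and this is the local equation of $\ov\Sigma$. So $U$ is the direct image of a torsion-free sheaf of rank one on $\ov\Sigma$.

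At a node we have $U=W$, and the fiber of this sheaf is the cokernel of a degenerate skew form on a space of even dimension. The sheaf is therefore not invertible there. A noninvertible torsion-free sheaf of rank one at a node comes from the normalization. Hence $U=\pi_*\cL$ for a line bundle $\cL$ on $\Sigma$.

The adjoint of multiplication by $g$ is multiplication by $\sigma(g)$. It follows that $U^\vee=\pi_*\cL(R')$ for an effective divisor $R'$. This divisor is $\sigma$-invariant, because the form on $U^\vee/U$ is nondegenerate. By \S\ref{sss:U}, $\pi_*R'$ is the reduced divisor $\pi_*R$. Each point of $R'$ is thus fixed by $\sigma$, and $R'=R$. We have attached a spectral datum to each point of $\wt Y$.

\sss{Counting components}
A spectral datum determines $\xi=-q/s$ on $U$. By \S\ref{sss:U} and Lemma \ref{l:rigid} below, distinct points of $\wt Y$ give nonisomorphic spectral data. After choosing a base point, Lemma \ref{l:torsor} gives an injective map
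\[
j:\wt Y\to\Pi.
\]
Its graph is constructible, since it is defined by the existence of an isomorphism between members of two algebraic families. So $j$ is a morphism on a dense open subset of $\wt Y$.

Both $\wt Y$ and $\Pi$ have pure dimension $n$. Each component of $\wt Y$ therefore maps birationally to a component of $\Pi$, and distinct components map to distinct ones. Hence $\wt Y$ has at most two components.

In the Pfaffian case, $\wt Y$ is the disjoint union of two nonempty fibers, so each fiber is irreducible. In the other case, $g_0$ changes an odd number of the signs $\epsilon_r$. By Lemma \ref{l:torsor} it corresponds to a translation that exchanges the components of $\Pi$. So $g_0$ permutes the components of $\wt Y$ transitively, and $Y=\wt Y/G_0$ is irreducible.

Thus $h^{-1}(b)$ is connected. It is projective, and the Hamiltonian vector fields of the coordinates on $\cA$ trivialize its tangent bundle. So it is an abelian variety. A component of $\Pi$ has the same dimension and dominates it rationally, which gives the isogeny. \qed

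\begin{lemma}\label{l:rigid}
Let $(L,\xi)$ and $(L',\xi')$ be points of $T^*F$. Suppose that an isomorphism $W\to W'$ respects the skew forms and the vectors $e_i$. Then the two points coincide, and the isomorphism is the identity.
\end{lemma}
\begin{proof}
Let $L^\circ\subset V^*$ be the annihilator of $L$. The dual of \eqref{eq:W} is
\[
0\to L\otimes\cO(-1)\to L^\circ\otimes\cO\to W^*\to0 .
\]
So $H^0(W^*)=L^\circ$, and its inclusion in $V^*$ is given by evaluation on the vectors $e_i\in W_{a_i}$. It follows that $L=L'$. The isomorphism is the identity because $W^*$ is globally generated.

Now $\xi-\xi'$ lies in the kernel of $\wedge^2L^\circ\to H^0(\wedge^2W^*)$. The Koszul resolution
\[
0\to\Sym^2L\otimes\cO(-2)\to L\otimes L^\circ\otimes\cO(-1)\to\wedge^2L^\circ\otimes\cO\to\wedge^2W^*\to0
\]
shows that this kernel has dimension $\binom{k+1}2$. By \S\ref{ss:W} it contains $[\frg^1_{\le-2},A]$, which has the same dimension by the proof of Lemma \ref{l:Hess}. Hence $\xi$ and $\xi'$ represent the same cotangent vector.
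\end{proof}

\section{Cohomology and differential operators}

In this section we use the bound $k+1$ on the codimension of $\cM\setminus T^*F$ to compute higher cohomology. The case of $H^1$ then shows that the system can be quantized.

\subsection{Cohomology of symmetric tensors}
Let $\kappa\in H^1(\cM,\Omega^1_\cM)$ be the first Chern class of $\Theta$. A $1$-form $\alpha$ on $\cA$ corresponds under $d\lambda$ to a vector field $X_\alpha$ on $\cM$. Contraction with $\kappa$ defines an $\cO_\cA$-linear map
\[
\rho:\Omega^1_\cA\to R^1h_*\cO_\cM,\qquad\alpha\mapsto X_\alpha\lrcorner\,\kappa.
\]
Taking cup products gives maps $\rho^i:\Omega^i_\cA\to R^ih_*\cO_\cM$.

We grade differential forms so that $da$ has the same degree as $a$. The form $d\lambda$ has degree $1$ and $\kappa$ has degree $0$, so $\rho^i$ lowers degrees by $i$.

\begin{theorem}\label{th:coh}
The map $\rho^i$ induces a map
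\[
\big(\Omega^i_{S(F)}\big)_{d+i}\longrightarrow H^i(F,\Sym^dT_F)
\]
which is bijective for $i<k$ and injective for $i=k$.
\end{theorem}
\begin{proof}
The local cohomology of $\cO_\cM$ along $\cM\setminus T^*F$ vanishes in degrees at most $k$. So the restriction map
\[
H^i(\cM,\cO)\to H^i(T^*F,\cO)=\bigoplus_dH^i(F,\Sym^dT_F)
\]
is bijective for $i<k$ and injective for $i=k$. Since $\cA=\Spec S(F)$ is affine, the theorem follows from the next proposition.
\end{proof}

The proposition is Matsushita's theorem \cite{Mat}, proved for noncompact total spaces in \cite{Sch}. We include a proof because we need the isomorphism to be this particular map.

\begin{prop}\label{p:Mat}
Each $\rho^i$ is an isomorphism.
\end{prop}
\begin{proof}
Let $b$ be general. Then $\alpha\mapsto X_\alpha$ identifies $T_b^*\cA$ with the space of vector fields on the abelian variety $h^{-1}(b)$. Contraction with the ample class $\kappa$ identifies that space with $H^1(h^{-1}(b),\cO)$. So $\rho^i$ is generically an isomorphism.

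The form $(d\lambda)^n$ trivializes $\omega_\cM$. Together with the trace map it gives a map $R^nh_*\cO_\cM\to\Omega^n_\cA$, which raises degrees by $n$ and is generically bijective. Its composite with $\rho^n$ is multiplication by a nonzero function of degree zero on $\cA$, hence by a nonzero constant. Thus the perfect pairing $\Omega^i_\cA\otimes\Omega^{n-i}_\cA\to\Omega^n_\cA$ factors through $\rho^i\otimes\rho^{n-i}$. It follows that $\rho^i$ is a split injection.

By Koll\'ar's theorem \cite[Theorem 2.1]{Ko}, the higher direct images of the canonical bundle of a smooth variety under a surjective projective morphism are torsion-free. (The quasi-projective case follows from the projective one by compactifying.) A complement to the image of $\rho^i$ is therefore torsion-free of rank zero, and so it vanishes.
\end{proof}

\subsection{Quantization}
For $c\in\CC$, let $\cD_c$ be the sheaf of twisted differential operators on $F$ attached to $\omega_F^{1/2}\otimes\cO_F(c)$, filtered by order. It is defined whether or not this expression is a line bundle. Write $\cD=\cD_0$. Transposition of operators on half-forms is an anti-involution of $\cD$, which acts by $(-1)^d$ on $\gr_d\cD=\Sym^dT_F$.

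\begin{theorem}\label{th:quant}
\leavevmode
\begin{enumerate}
\item The algebra $H^0(F,\cD)$ is commutative, and $\gr H^0(F,\cD)=S(F)$. In particular it is a polynomial ring in $n$ variables.
\item If $c\ne0$, then $H^0(F,\cD_c)=\CC$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\tau$ be the composite of transposition with the action of $\gamma^\ell$. It is an involution on the cohomology of each $\cD_{\le d}$. On symbols it is induced by the automorphism $(-1)\cdot\gamma^\ell$ of $\cM$, where $-1\in\Gm$. By \S\ref{ss:sym}, this automorphism fixes every $p_j$, as well as $\pf$ and $\kappa$. It changes the sign of $d\lambda$. By Theorem \ref{th:S} and Proposition \ref{p:Mat}, it therefore acts by $1$ on $S(F)$ and by $-1$ on $H^1(\cM,\cO)$.

As $\tau$ is an involution acting trivially on $\gr H^0(F,\cD)\subset S(F)$, it is the identity on $H^0(F,\cD)$. It also reverses products, so this algebra is commutative.

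Suppose $k\ge2$. By Theorem \ref{th:coh}, $\tau$ acts by $-1$ on every $H^1(F,\Sym^dT_F)$, and hence on every $H^1(F,\cD_{\le d})$. The connecting map
\[
H^0(F,\Sym^dT_F)\to H^1(F,\cD_{\le d-1})
\]
commutes with $\tau$, so it is zero. Every symbol therefore lifts.

For $k=1$, lifts are written down in \cite{Hi2}; their existence can also be seen as follows. If $N\ge5$, the generators have degree two. The self-adjoint operators of order at most two form an extension of $\Sym^2T_F$ by $\cO_F$, and $H^1(F,\cO_F)=0$. If $N=4$, the generator is a vector field, which lifts to its Lie derivative.

(2) Let $g_{\mu\nu}$ be transition functions for $\cO_F(1)$. The sheaf $\cD_c$ is obtained by regluing $\cD$ using conjugation by $g_{\mu\nu}^c$. Modulo order $d-2$, this conjugation changes an operator of order $d$ with symbol $a$ by $\pm c\,X_{da}(\log g_{\mu\nu})$. For $\cD$ itself, transposition splits the extension
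\[
0\to\Sym^{d-1}T_F\to\cD_{\le d}/\cD_{\le d-2}\to\Sym^dT_F\to0 .
\]
Since $\Theta$ restricts to the pullback of $\cO_F(1)$, the connecting map of the corresponding extension for $\cD_c$ is
\[
a\longmapsto\pm c\,\rho(da)|_{T^*F}.
\]
By Theorem \ref{th:coh} with $i=1$, this map is injective when $d\ge1$ and $c\ne0$. So $\cD_c$ has no global section of positive order.
\end{proof}

\end{document}
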